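\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{runningexample}{Running Example}
\newtheorem*{examples}{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\NSym}{\mathrm{NSym}}
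\newcommand{\scf}{\mathrm{scf}}
\newcommand{\cf}{\mathrm{cf}}

\title{The towers of groups whose characters\\ form a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The characters of the symmetric groups, of their wreath products, and of the finite general linear groups form Hopf algebras under Harish-Chandra induction and restriction. This paper proves a converse. If the superclass functions of a tower of finite groups form a Hopf algebra in this way, for any choice of supercharacter theories, then the tower is either $\GL_n(\FF_q)$ with its ordinary characters or a tower of generalized wreath products. We also determine the resulting Hopf algebras with their supercharacter bases, and prove Gaetz's conjecture that wreath products are the only dual towers of groups.
\end{abstract}

\section{Introduction}

The model for every representation theoretic realization of a Hopf algebra is the work of Zelevinsky \cite{Ze}. He showed that three families of groups,
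\[
S_n,\qquad H\wr S_n,\qquad \GL_n(\FF_q),
\]
give Hopf algebras for the same reason, and that any Hopf algebra with their positivity and self-adjointness properties is a tensor product of copies of the symmetric functions $\Sym$. Later work has added examples in two ways. Crisp and Hill \cite{CH} found further families of wreath products to which Zelevinsky's theory applies. The papers \cite{Aim,ATmr,AT} replace characters by supercharacters and vary the functors. In particular, Aliniaeifard and Thiem \cite{AT} obtain the noncommutative symmetric functions $\NSym$ from direct products.

In all of these papers one starts from a tower of groups and verifies the Hopf axiom. We go in the other direction, and ask which towers satisfy it. For towers of algebras, a classification problem of this kind is attributed to Thibon in \cite{BLL}, where it is shown that the axioms of \cite{BL} force the $n$th algebra to have dimension $r^nn!$. For groups, the closest result we know is due to Gaetz \cite{Ga}. He studied chains in which ordinary induction and restriction have commutator $r$, showed that they are wreath products when $r$ is $1$ or prime, and conjectured the same for all $r$.

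Here a tower is an associative system of finite groups and homomorphisms
\[
G_{m+n}\supseteq P_{m,n}\twoheadrightarrow G_m\times G_n,
\]
and each $G_n$ carries an arbitrary supercharacter theory. The product is inflation followed by induction, and the coproduct is restriction followed by deflation. Nothing else is assumed about the groups. Our main result, Theorem \ref{Main}, is that if these functors give a Hopf algebra, then the number
\[
q=[G_2:P_{1,1}]-1
\]
is either $1$ or a prime power, and
\[
G_n\ \text{is}\ \left\{\begin{array}{ll}
\text{a generalized wreath product over $S_n$} & \text{if $q=1$,}\\
\text{isomorphic to }\GL_n(\FF_q) & \text{if $q>1$.}
\end{array}\right.
\]
The identification includes the functors, and every tower in the two families occurs. Thus the Hopf axiom produces a finite field and its general linear groups, with no room for a central quotient, an extension or a twisted form. The proof does not use the classification of finite simple groups. The main steps and consequences are as follows.
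\begin{description}
\item[Section \ref{Geometry}.] The Hopf axiom for trivial characters makes $G_n$ act on a projective space of order $q$.
\item[Section \ref{Mackey}.] The Hopf axiom, which is an identity between sums over double cosets, holds for each double coset separately and at the level of groups.
\item[Section \ref{Algebras}.] The resulting Hopf algebras are tensor products of copies of $\Sym$ and $\CC[x]$, and the tower $\GL_n(\FF_q)$ admits no compatible supercharacter theory other than the ordinary one.
\item[Section \ref{Dual}.] Gaetz's conjecture holds for every $r$.
\end{description}
The classification concerns a product and coproduct that are adjoint. It does not cover the non-adjoint functors of \cite{Aim,ATmr,AT}. It does show that changing the groups and their supercharacter theories cannot replace those functors.

Section \ref{Preliminaries} sets up towers and describes the two families. Sections \ref{Geometry} and \ref{Mackey} develop the structure of an arbitrary Hopf tower, and Section \ref{Classification} proves the classification. Sections \ref{Algebras} and \ref{Dual} treat supercharacters and dual towers.

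\section{Preliminaries}\label{Preliminaries}

We fix notation for supercharacters and towers, and then introduce the examples that appear in the classification. All groups are finite, and $[n]=\{1,\ldots,n\}$.

\subsection{Supercharacter theories}

Following \cite{DI}, a \emph{supercharacter theory} of $G$ consists of a partition of $G$ into \emph{superclasses} and a partition of $\Irr(G)$ into equally many \emph{packets}, such that $\{1\}$ is a superclass and the \emph{supercharacters}
\[
\sigma_X=\sum_{\psi\in X}\psi(1)\psi,\qquad X\text{ a packet},
\]
are constant on superclasses. They form a basis of the space $\scf(G)\subseteq \cf(G)$ of functions constant on superclasses, which contains the trivial character $\one$ and the regular character $\reg$. Note that
\begin{equation}\label{Proportional}
f\in\scf(G)\quad\text{implies that}\quad \langle f,\psi\rangle/\psi(1)\text{ is constant as $\psi$ runs over a packet.}
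\end{equation}
In particular, the constituents of $f$ form a union of packets. The \emph{ordinary} theory has $\scf(G)=\cf(G)$. Direct products carry the product theory. An automorphism is \emph{admissible} if it maps each superclass to itself. Inner automorphisms are admissible.

\subsection{Towers of groups}

A \emph{tower} is a sequence of groups $G_0=\{1\},G_1,G_2,\ldots$ with subgroups $P_{m,n}\subseteq G_{m+n}$ and surjective homomorphisms
\[
\pi_{m,n}:P_{m,n}\longrightarrow G_m\times G_n .
\]
We require that $\pi_{0,n}$ and $\pi_{n,0}$ be the identity of $G_n$, that
\[
\pi_{l+m,n}^{-1}(P_{l,m}\times G_n)=\pi_{l,m+n}^{-1}(G_l\times P_{m,n}),
\]
and that the two resulting maps from this subgroup to $G_l\times G_m\times G_n$ agree. By iterating, each composition $\mu\vDash n$ gives a subgroup $P_\mu\subseteq G_n$ with a surjection onto $G_{\mu_1}\times\cdots\times G_{\mu_\ell}$. If $\nu$ refines $\mu$, then $P_\nu$ is the preimage in $P_\mu$ of the corresponding product of subgroups. Let $U_{m,n}=\ker(\pi_{m,n})$.

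\emph{Harish-Chandra induction and restriction} are the adjoint maps
\[
M_{m,n}=\Ind_{P_{m,n}}^{G_{m+n}}\circ\Inf_{G_m\times G_n}^{P_{m,n}}\qquad\text{and}\qquad
\Delta_{m,n}=\Def_{G_m\times G_n}^{P_{m,n}}\circ\Res_{P_{m,n}}^{G_{m+n}}.
\]
A \emph{Hopf tower} is a tower with a supercharacter theory on each $G_n$, such that these maps preserve superclass functions and make
\[
\scf(G_\bullet)=\bigoplus_{n\geq 0}\scf(G_n)
\]
a Hopf algebra. Associativity, coassociativity and the existence of an antipode are automatic, so the condition is that $\Delta$ be multiplicative. By adjointness, this says that for $f\in\scf(G_m\times G_{n-m})$ and $f'\in\scf(G_{m'}\times G_{n-m'})$,
\begin{equation}\label{HopfAxiom}
\langle Mf,Mf'\rangle=\sum_{\substack{a+b=m,\ a+c=m'\\ a+b+c+d=n}}
\big\langle(\Delta_{a,b}\otimes\Delta_{c,d})f,\ \tau(\Delta_{a,c}\otimes\Delta_{b,d})f'\big\rangle,
\end{equation}
where $\tau$ exchanges the two middle factors.

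Composing $\pi_{m,n}$ with an admissible automorphism of $G_m\times G_n$ changes neither the product nor the coproduct. We call two towers \emph{equivalent} if they differ by such changes and by isomorphisms of the groups.

\subsection{The two families}\label{Families}

\noindent\textbf{General linear groups.} Let $G_n=\GL_n(\FF_q)$, let $P_{m,n}$ be the group of block upper triangular matrices, and let $\pi_{m,n}$ record the diagonal blocks. With the ordinary theory, this is a Hopf tower \cite[\S9]{Ze}.

\medskip

\noindent\textbf{Generalized wreath products.} Suppose we have surjections $G_n\to S_n$, with $G_0=\{1\}$, and for $m\leq n$ surjective homomorphisms
\[
r_{m,n}:\mathrm{Stab}_{G_n}([m])\longrightarrow G_m
\]
that lift the restriction of permutations. Assume that $r_{n,n}$ is the identity, and that $r_{l,m}r_{m,n}=r_{l,n}$ on elements stabilizing $[l]$ and $[m]$. By conjugating, an element $g$ that stabilizes $A\subseteq[n]$ has a \emph{restriction} $g_A$. It lies in a quotient $G(A)$ of the stabilizer, and $G(A)$ is identified with $G_{|A|}$ up to an inner automorphism. We call these data a \emph{wreath system} if they have the following property.
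\begin{description}
\item[Filling.] Let $[n]=I\sqcup J\sqcup K\sqcup L$, with empty parts allowed. If four elements of
\[
G(I\cup J),\quad G(K\cup L),\quad G(I\cup K),\quad G(J\cup L)
\]
stabilize the parts, and their restrictions to each of $I,J,K,L$ agree, then they are the restrictions of a single element of $G_n$.
\end{description}
It suffices to check filling for elements with trivial permutations.

\begin{examples}
(1) Fix groups $H_1,H_2,\ldots$, and let
\[
G_n=\Big(\prod_{\emptyset\neq A\subseteq[n]}H_{|A|}\Big)\rtimes S_n .
\]
Restriction forgets the labels on subsets that are not contained in $[m]$. Towers of this kind appear in \cite{CH}. If $H_k$ is trivial for all $k\geq2$, then $G_n=H_1\wr S_n$.

(2) The extension need not split. Let $G_n$ be the quotient of the braid group by the pure braids whose linking numbers are all even, with restriction given by forgetting strands. Here $G_2\cong\ZZ/4\ZZ$.

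(3) The labels need not be independent. Let $G_n$ be the semidirect product of $S_n$ with the $\FF_2$-valued $2$-cocycles on the simplex with vertices $[n]$. Filling holds because the union of the four relevant faces has no second cohomology.
\end{examples}

\begin{lemma}\label{WreathTower}
A wreath system gives a tower in which $P_{m,n}=\mathrm{Stab}([m])$ and $\pi_{m,n}$ is restriction to $[m]$ and to its complement.
\end{lemma}

\begin{proof}
Filling shows that $\pi_{m,n}$ is surjective. For associativity, we must identify the groups $G(A)$ of intervals $A$ with the groups $G_{|A|}$ consistently. Deleting the last point is given by $r_{n-1,n}$. Define the deletion of the first point by
\[
t_n(g)=r_{n-1,n}(w_n^{-1}gw_n),
\]
where $w_n\in G_n$ lifts the cycle $i\mapsto i+1$. The maps $r_{n-2,n-1}t_n$ and $t_{n-1}r_{n-1,n}$ give two identifications of $G(\{2,\ldots,n-1\})$ with $G_{n-2}$. They differ by conjugation by an element with trivial permutation. By filling, that element is the restriction of an element of $G_n$ with trivial permutation, which we may absorb into $w_n$. Thus we can choose the $w_n$ inductively so that the two deletions commute. Deleting end points, in any order, then gives the required identifications.
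\end{proof}

\section{The geometry of a Hopf tower}\label{Geometry}

Fix a Hopf tower, and let $q=[G_2:P_{1,1}]-1$. This section uses only the trivial characters $\one_n\in\scf(G_n)$. The argument is in the spirit of Tits' passage from double cosets to buildings \cite{Ti}, but in type $A$ it can be carried out directly.

\subsection{Points and lines}

\begin{lemma}\label{DoubleCosets}
For $\mu,\nu\vDash n$, the number of double cosets $P_\mu\backslash G_n/P_\nu$ is the number of nonnegative integer matrices with row sums $\mu$ and column sums $\nu$.
\end{lemma}

\begin{proof}
Let $\one_\mu=\one_{\mu_1}\cdots\one_{\mu_\ell}=\Ind_{P_\mu}^{G_n}(\one)$. The number of double cosets is $\langle\one_\mu,\one_\nu\rangle=\langle\Delta_\nu\one_\mu,\one\rangle$. Since $\Delta(\one_k)=\sum_i\one_i\otimes\one_{k-i}$ and $\Delta$ is multiplicative, $\Delta_\nu\one_\mu$ is a sum of transitive permutation characters, one for each such matrix.
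\end{proof}

In particular, $q\geq1$. Define the \emph{points} of $G_n$ to be the cosets in $G_n/P_{1,n-1}$ and the \emph{lines} to be the cosets in $G_n/P_{2,n-2}$. A point lies on a line if the two cosets meet. Let $\PP_n$ denote this incidence structure, and call the cosets of the identity \emph{standard}. By Lemma \ref{DoubleCosets}, $G_n$ is $2$-transitive on points for $n\geq 2$. Hence $P_{1,n-1}$ is a maximal subgroup, and any two points lie on a line.

\begin{lemma}\label{Intersection}
For $n\geq3$, we have $P_{1,n-1}\cap P_{2,n-2}=P_{1,1,n-2}$. Consequently, each line has $q+1$ points, and the lines through the standard point correspond to the points of $\PP_{n-1}$.
\end{lemma}

\begin{proof}
The group $P_{1,1,n-2}$ is maximal in both $P_{1,n-1}$ and $P_{2,n-2}$, since $G_{n-1}$ and $G_2$ are $2$-transitive. It therefore suffices to show that these two groups are distinct. For $n\geq4$ they have $2$ and $3$ double cosets, respectively. If $P_{1,2}=P_{2,1}$, then in $G_4$
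\[
P_{2,1,1}=P_{1,2,1}=P_{1,1,2}.
\]
This is impossible, because the outer two groups are the preimages of $G_2\times P_{1,1}$ and $P_{1,1}\times G_2$ in $P_{2,2}$.
\end{proof}

\begin{lemma}\label{Plane}
The structure $\PP_3$ is a projective plane of order $q$, which is a triangle if $q=1$.
\end{lemma}

\begin{proof}
The group $G_3$ is $2$-transitive on lines, so any two lines meet. If two lines had the same points, then all lines would, and $G_3$ would have one orbit on point--line pairs rather than two. Suppose that two distinct lines share two points. Then a pair of flags $(x,L)$, $(x',L')$ can be in at least seven relative positions. Three of these have $x=x'$ or $L=L'$. The other four have $x\neq x'$ and $L\neq L'$, and are distinguished by whether $x\in L'$ and whether $x'\in L$. But the flags are the cosets of $P_{1,1,1}$, which has only six double cosets.
\end{proof}

For $q>1$ let $V_n=\FF_q^n$. For $q=1$ let $V_n=[n]$, and read ``subset'', ``cardinality'' and ``union'' for ``subspace'', ``dimension'' and ``sum''. Points and lines are subspaces of dimension $1$ and $2$. The standard flag is $V_1\subset V_2\subset\cdots\subset V_n$.

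\begin{theorem}\label{ProjectiveSpace}
The number $q$ is $1$ or a prime power, and $G_n$ acts on the lattice of subspaces of $V_n$ with the following properties.
\begin{enumerate}
\item[(a)] The group $G_n$ is transitive on flags of type $\mu$, and $P_\mu$ is the stabilizer of the standard one.
\item[(b)] The group $P_\mu$ acts on the $i$th interval of this flag through its quotient $G_{\mu_i}$. As a $G_{\mu_i}$-lattice, the interval is isomorphic to the lattice of $V_{\mu_i}$, by the identity map if $i=1$.
\item[(c)] The orbit of a pair of subspaces $(A,B)$ is determined by the dimensions of $A$, $B$ and $A\cap B$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $2\leq k\leq n$, consider the $P_{k,n-k}$-equivariant map
\[
G_k/P_{1,k-1}=P_{k,n-k}/P_{1,k-1,n-k}\longrightarrow G_n/P_{1,n-1}.
\]
It carries the points of the standard line onto the points of the standard line, so it is nonconstant by Lemma \ref{Intersection}. Since $G_k$ is primitive on its points, the map is injective, and it carries lines to lines. We obtain inclusions $\PP_1\subset\PP_2\subset\PP_3\subset\cdots$.

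Let $n\geq4$. Two lines through the standard point correspond to two points of $\PP_{n-1}$. An element of $P_{1,n-1}$ moves these points onto the standard line of $\PP_{n-1}$, and so moves the two lines into $\PP_3$. By Lemma \ref{Plane}, any two concurrent lines of $\PP_n$ therefore meet in exactly one point and lie in a projective subplane. These are the axioms of a projective space. Also
\[
|\PP_n|=1+q|\PP_{n-1}|,\qquad\text{so}\qquad |\PP_n|=1+q+\cdots+q^{n-1}.
\]
If $q=1$, then $\PP_n$ is a set with $n$ elements. If $q>1$, we use the theorems of Veblen--Young and Wedderburn: a finite projective space of dimension at least $3$ with $q+1\geq3$ points on each line is the projective space of a vector space over $\FF_q$ \cite{BR}. We may choose coordinates successively, so that $\PP_n$ is the set of points of $V_n$ for all $n$.

The points of $V_n/V_1$ are the points of $\PP_{n-1}$. The standard line of $\PP_{n-1}$ is the pencil $V_3/V_1$, so the two geometries have the same lines as well. By induction, $G_n$ is transitive on complete flags. The group $P_\mu$ stabilizes the standard flag of type $\mu$. From
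\[
[G_n:P_{1,\ldots,1}]=|\PP_1||\PP_2|\cdots|\PP_n|,
\]
we see that $[G_n:P_\mu]$ is the number of flags of type $\mu$. This proves (a).

By (a), the subspaces of relative dimension $j$ in the $i$th interval form the coset space $G_{\mu_i}/P_{j,\mu_i-j}$, and two subspaces of the interval are incident exactly when their cosets meet. This gives (b). Finally, the number of possible dimensions of $A\cap B$ equals the number of double cosets in Lemma \ref{DoubleCosets}, which gives (c).
\end{proof}

\begin{runningexample}
The groups $\PGL_n(\FF_q)$, with their parabolic subgroups, form a tower that satisfies Lemma \ref{DoubleCosets} and Theorem \ref{ProjectiveSpace}. We will see that it is not a Hopf tower when $q>2$. Thus the geometry alone does not determine the groups.
\end{runningexample}

\subsection{Components}

Let $V=V_n$, and let $P_A\subseteq G_n$ be the stabilizer of a subspace $A$. If $A\subseteq B$ and $\dim(B/A)=d$, then $P_A\cap P_B$ is conjugate to the subgroup attached to $(\dim A,\,d,\,n-\dim B)$. Its middle factor gives a quotient map
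\[
P_A\cap P_B\longrightarrow G(B/A),\qquad g\mapsto g_{B/A},
\]
where $G(B/A)$ is identified with $G_d$ up to an inner automorphism. We call $g_{B/A}$ a \emph{component} of $g$, and write $g_B$ for $g_{B/0}$. The tower axioms and Theorem \ref{ProjectiveSpace} give three rules, which we use freely.
\begin{itemize}
\item The stabilizer of a flag maps onto the product of the groups of its successive quotients.
\item A component of a component of $g$ is the corresponding component of $g$.
\item An element acts on the subspaces between $A$ and $B$ through its component in $G(B/A)$.
\end{itemize}
We may always regard $V$ as a subspace of a larger $V_N$, with $G_n=G(V)$.

\section{Hopf compatibility}\label{Mackey}

For subspaces $A,B\subseteq V$, let $H_A=G(A)\times G(V/A)$, and let $\Gamma(A,B)$ be the image of $P_A\cap P_B$ in $H_A\times H_B$. For any subgroup $\Gamma\subseteq H_A\times H_B$, put
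\[
\beta_\Gamma(f,f')=\frac{1}{|\Gamma|}\sum_{(x,y)\in\Gamma}f(x)\overline{f'(y)}.
\]
Note that
\begin{equation}\label{RegularValues}
\beta_\Gamma(\reg,\reg)=\frac{|H_A||H_B|}{|\Gamma|}\qquad\text{and}\qquad
\beta_\Gamma(\reg,\one)=[H_A:\mathrm{pr}_{H_A}(\Gamma)].
\end{equation}
Mackey's formula and Theorem \ref{ProjectiveSpace} (c) give
\begin{equation}\label{MackeyFormula}
\langle Mf,Mf'\rangle=\sum_{(A,B)}\beta_{\Gamma(A,B)}(f,f'),
\end{equation}
where $\dim A=m$, $\dim B=m'$, and the sum has one pair for each value of $a=\dim(A\cap B)$. The sums (\ref{HopfAxiom}) and (\ref{MackeyFormula}) have the same index set. The following theorem shows that they agree term by term, and identifies the groups involved.

\begin{theorem}\label{Termwise}
Let $A,B\subseteq V$ be subspaces, and let $C=A\cap B$ and $D=A+B$.
\begin{enumerate}
\item[(a)] If $V=A\oplus B$, then $P_A\cap P_B$ maps onto $H_A$, and there are admissible isomorphisms $G(A)\cong G(V/B)$ and $G(B)\cong G(V/A)$ that send $g_A\mapsto g_{V/B}$ and $g_B\mapsto g_{V/A}$ for all $g\in P_A\cap P_B$.
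\item[(b)] In general, $\Gamma(A,B)$ is the group $\Gamma^*(A,B)$ of all
\[
(x,x',y,y')\in G(A)\times G(V/A)\times G(B)\times G(V/B)
\]
that stabilize $C$, $D/A$, $C$, $D/B$, respectively, and satisfy
\[
x_C=y_C,\qquad x_{A/C}=y'_{D/B},\qquad x'_{D/A}=y_{B/C},\qquad x'_{V/D}=y'_{V/D}.
\]
The two middle equations use the isomorphisms that (a) provides in $G(D/C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We induct on $n$, and may assume $0<m,m'<n$. If $A$ and $B$ are not complementary, then $\dim(D/C)<n$. Thus $\Gamma^*=\Gamma^*(A,B)$ is defined and contains $\Gamma=\Gamma(A,B)$. Since the isomorphisms in its definition are admissible, $\beta_{\Gamma^*}(f,f')$ is the summand of (\ref{HopfAxiom}) with $a=\dim C$.

A complementary pair occurs only when $m+m'=n$. Write $\Gamma_0$ for its group. The corresponding summand of (\ref{HopfAxiom}) is $\langle f,\tau f'\rangle$, where $\tau$ now exchanges two factors. Comparing (\ref{HopfAxiom}) with (\ref{MackeyFormula}) gives
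\begin{equation}\label{Comparison}
\sum_{\text{noncomplementary}}\big(\beta_\Gamma-\beta_{\Gamma^*}\big)(f,f')=
\left\{\begin{array}{ll}
0 & \text{if $m+m'\neq n$,}\\
\langle f,\tau f'\rangle-\beta_{\Gamma_0}(f,f') & \text{if $m+m'=n$.}
\end{array}\right.
\end{equation}
At $f=f'=\reg$, each summand on the left is nonnegative by (\ref{RegularValues}), and it vanishes exactly when $\Gamma=\Gamma^*$. We first prove that $\Gamma=\Gamma^*$ for all noncomplementary pairs.

\medskip\noindent\textbf{Case $m+m'\neq n$.} This is immediate from (\ref{Comparison}).

\medskip\noindent\textbf{Case $\{m,m'\}=\{1,n-1\}$.} By symmetry, let $A$ be a point in a hyperplane $B$. For $n=2$ we have $A=B$, and the claim is clear. Let $n\geq3$. The group $P_A\cap P_B$ maps onto the stabilizer of $B/A$ in $G(V/A)$. So it suffices to show that
\[
K=\{g_B\mid g\in P_A\cap P_B,\ g_{V/A}=1\}
\]
contains every $x\in G(B)$ that stabilizes $A$ and has $x_{B/A}=1$.

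Embed $V$ as a hyperplane in a space $\tilde V$, and let $V'$ be another hyperplane of $\tilde V$ containing $B$. Some element of $G(\tilde V)$ with trivial component on $B$ sends $V$ to $V'$, so replacing $V$ by $V'$ does not change $K$. Choose $g\in G(\tilde V)$ with $g_B=x$ and $g_{\tilde V/B}=1$. Then $g$ stabilizes $V$, and $g_{V/A}$ has trivial components on $B/A$ and $V/B$.

Now $V/A$ and $V'/A$ are hyperplanes in the $n$-dimensional space $\tilde V/A$. Since $2(n-1)\neq n$, the previous case applies to them. It gives an $h\in G(\tilde V)$ stabilizing $A$, $V$ and $V'$, with
\[
h_{V/A}=g_{V/A}\qquad\text{and}\qquad h_{V'/A}=1 .
\]
Both $(gh^{-1})_B$ and $h_B$ lie in $K$, and so $x\in K$.

\medskip\noindent\textbf{Case $m+m'=n$ with $2\leq m\leq n-2$.} Let $V=A\oplus B$, and suppose that $g\in P_A\cap P_B$ has $g_B=1$ and $g_{V/B}=1$. Then $g$ stabilizes a complete flag $0=B_0\subset\cdots\subset B_{m'}=B$. The space $(A+B_{i+1})/B_i$ has dimension $m+1<n$, so (a) holds in it, and gives
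\[
g_{(A+B_i)/B_i}=1\quad\text{if and only if}\quad g_{(A+B_{i+1})/B_{i+1}}=1 .
\]
Hence $g_A=1$. The same argument with a flag of $A$ now gives $g_{V/A}=1$. Thus $\Gamma_0$ embeds in $H_B$, and
\[
\beta_{\Gamma_0}(\reg,\reg)\geq|H_A|=\langle\reg,\reg\rangle .
\]
The right side of (\ref{Comparison}) is therefore at most $0$ at $f=f'=\reg$, so every summand on the left vanishes.

\medskip

It remains to treat complementary pairs. By (\ref{Comparison}), we now have $\beta_{\Gamma_0}(f,f')=\langle f,\tau f'\rangle$ for all superclass functions. Evaluating at $(\reg,\one)$, $(\one,\reg)$ and $(\reg,\reg)$ shows that $\Gamma_0$ projects onto $H_A$ and $H_B$ and has order $|H_A|$. It is thus the graph of an isomorphism $\sigma:H_A\to H_B$, and
\[
\langle f,f'\circ\sigma\rangle=\langle f,\tau f'\rangle .
\]
Take $f=\tau f'$. Since $f'\circ\sigma$ and $\tau f'$ have the same norm, they are equal. Hence $\sigma$ sends each product of superclasses $S\times T$ to $T\times S$. Since $\{1\}$ is a superclass, $\sigma$ exchanges the two factors and is admissible on each. This proves (a), and also (b) for complementary pairs.
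\end{proof}

\section{The classification}\label{Classification}

We can now state the main result.

\begin{theorem}\label{Main}
Let $G_\bullet$ be a Hopf tower, with arbitrary supercharacter theories, and let $q=[G_2:P_{1,1}]-1$.
\begin{enumerate}
\item[(a)] If $q=1$, then $G_\bullet$ is equivalent to the tower of a wreath system.
\item[(b)] If $q>1$, then $q$ is a prime power and $G_\bullet$ is equivalent to the tower $\GL_n(\FF_q)$.
\end{enumerate}
Conversely, all of these towers are Hopf towers for the ordinary character theory.
\end{theorem}

The converse for $\GL_n(\FF_q)$ is Zelevinsky's theorem. The remaining assertions occupy the next two subsections.

\subsection{The case $q=1$}

\begin{proof}[Proof of Theorem \ref{Main} (a) and its converse]
Theorem \ref{ProjectiveSpace} gives surjections $G_n\to S_n$. Let $r_{m,n}$ be the first coordinate of $\pi_{m,n-m}$, so that restriction to a subset $A$ is the component $g_A$. For $A\subseteq B$, apply Theorem \ref{Termwise} (a) in $G(B)$. It shows that $g_{B/A}$ is the restriction of $g$ to $B-A$, up to an admissible isomorphism. With these identifications, Theorem \ref{Termwise} (b) for the subsets $I\cup J$ and $I\cup K$ is the filling property. We therefore have a wreath system, and its tower differs from the given one only by admissible automorphisms in the second coordinate of each $\pi_{m,n}$.

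Conversely, in the tower of a wreath system, the orbit of a pair of subsets is determined by their sizes and the size of their intersection, so (\ref{MackeyFormula}) holds. Filling says that $\Gamma=\Gamma^*$ for every pair, with all identifications inner. Thus (\ref{MackeyFormula}) becomes (\ref{HopfAxiom}) for all class functions.
\end{proof}

\subsection{The case $q>1$}

Let $p$ be the characteristic of $\FF_q$. Any $g\in G_n$ is the component on $V_n$ of an element of $G_{n+2}$ whose component on $V_{n+2}/V_n$ is trivial. By the fundamental theorem of projective geometry \cite{BR}, this element is induced by a semilinear map of $V_{n+2}$. That map fixes every point of the two-dimensional space $V_{n+2}/V_n$, so it is linear. Hence each $g\in G_n$ acts through a linear map of $V_n$, which is unique up to a scalar. In particular, it makes sense to compare its eigenvalues on two stable one-dimensional subquotients. If $g_{B/A}=1$, then the linear map is a scalar on $B/A$.

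The first lemma excludes central quotients of $\GL_n(\FF_q)$, and the second excludes larger kernels.

\begin{lemma}\label{Eigenvalues}
Suppose $g\in G_n$ stabilizes a point $\ell$ and a hyperplane $B$, with $g_\ell=1$ and $g_{V/B}=1$. Then $g$ has the same eigenvalue on $\ell$ and on $V/B$.
\end{lemma}

\begin{proof}
The ratio of the eigenvalues is unchanged when we replace $g$ by its $p'$-part. We may therefore assume that $g$ acts semisimply, and choose a stable point $\ell'$ complementary to $B$. By Theorem \ref{Termwise} (a), $g_{\ell'}=1$. If $\ell=\ell'$, we are done. Otherwise let $E=\ell\oplus\ell'$ and $u=g_E$. Then $u_\ell=1$, and $u_{E/\ell}=1$ by Theorem \ref{Termwise} (a). We must show that $u$ has the same eigenvalue on $\ell$ and $E/\ell$.

Place $E$ in a four-dimensional space $W$, and choose a line $F\subset W$ with $E\cap F=\ell$. By Theorem \ref{Termwise} (b), there is an $h\in G(W)$ with
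\[
h_E=u,\qquad h_{W/E}=1,\qquad h_F=1,\qquad h_{W/F}=1 .
\]
Let $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ be its eigenvalues on $\ell$, $E/\ell$, $F/\ell$ and $W/(E+F)$. Since $h$ is a scalar on $F$, on $W/E$ and on $W/F$, we have $\lambda_1=\lambda_3=\lambda_4=\lambda_2$.
\end{proof}

\begin{runningexample}
In the tower $\PGL_n(\FF_q)$ the group $G_1$ is trivial, so every diagonal element satisfies the hypotheses of Lemma \ref{Eigenvalues}. The conclusion fails when $q>2$, and the proof locates the failure of the Hopf axiom in degree $4$.
\end{runningexample}

\begin{lemma}\label{Kernel}
If $g\in G_n$ fixes every point of $V$, and $g_\ell=1$ for some point $\ell$, then $g=1$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Since $q>1$, any two points have a common complementary hyperplane. By Theorem \ref{Termwise} (a), the components of $g$ on all points and on all one-dimensional quotients are then trivial. Fix a hyperplane $B\subset V$. By induction, $g_B=1$.

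Embed $V$ as a hyperplane in a space $\tilde V$, and choose a hyperplane $V'\subset\tilde V$ with $V\cap V'=B$. By Theorem \ref{Termwise} (b), there is an $h\in G(\tilde V)$ with $h_V=g$ and $h_{V'}=1$. It is a scalar on $V$ and on $V'$. These spaces meet nontrivially and span $\tilde V$, so $h$ fixes every point. Since $q>1$, there is a point $\ell'$ outside $V\cup V'$. Applying Theorem \ref{Termwise} (a) twice, $h_{V'}=1$ implies $h_{\tilde V/\ell'}=1$, which implies $h_V=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (b)]
For $g\in G_n$, choose $\tilde g\in P_{n,1}$ with $\pi_{n,1}(\tilde g)=(g,1)$. Normalize the linear map of $\tilde g$ to be the identity on $V_{n+1}/V_n$, and let $\phi_n(g)$ be its restriction to $V_n$. By Lemma \ref{Eigenvalues}, this does not depend on the choice of $\tilde g$. We obtain a homomorphism
\[
\phi_n:G_n\longrightarrow\GL_n(\FF_q)
\]
that induces the given action on subspaces.

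\medskip\noindent\textbf{Injectivity.} By Theorem \ref{Termwise} (a), we may choose $\tilde g$ to stabilize a point $\ell$ complementary to $V_n$, and then $\tilde g_\ell=1$. If $\phi_n(g)=1$, then $\tilde g$ fixes every point, so $\tilde g=1$ by Lemma \ref{Kernel}.

\medskip\noindent\textbf{Restriction to subspaces.} We claim that for $0<m<n$,
\begin{equation}\label{FirstBlock}
\phi_n(g)|_{V_m}=\phi_m(g_{V_m})\qquad\text{for all }g\in P_{m,n-m}.
\end{equation}
Let $k\in G_{n+1}$ have component $g_{V_m}$ on $V_m$ and trivial component on $V_{n+1}/V_m$. Normalize its linear map to be the identity on $V_{n+1}/V_m$. Its restriction to $V_{m+1}$ is a valid choice in the definition of $\phi_m$, so $k$ acts on $V_m$ by $\phi_m(g_{V_m})$. The element $\tilde gk^{-1}$ has trivial components on $V_m$ and $V_{n+1}/V_n$. By Lemma \ref{Eigenvalues} it acts as the identity on $V_m$, which proves (\ref{FirstBlock}).

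\medskip\noindent\textbf{Surjectivity.} Let $n\geq2$. By (\ref{FirstBlock}) and Lemma \ref{Eigenvalues}, the matrices in $\phi_n(U_{n-1,1})$ are the identity on $V_{n-1}$ and on $V_n/V_{n-1}$. The group of all such matrices acts regularly on the points complementary to $V_{n-1}$. On the other hand, $P_{n-1,1}$ is transitive on these points. By Theorem \ref{Termwise} (a), it is the product of $U_{n-1,1}$ and the stabilizer of one of them, so $U_{n-1,1}$ is transitive as well. Thus $\phi_n(G_n)$ contains every transvection with axis $V_{n-1}$. Since $G_n$ is transitive on hyperplanes, $\phi_n(G_n)$ contains all transvections, and hence $\SL_n(\FF_q)$. Every invertible map of $V_m$ extends to an element of $\SL_{m+1}(\FF_q)$, so (\ref{FirstBlock}) shows that $\phi_m$ is surjective for all $m$.

\medskip\noindent\textbf{The maps $\pi_{m,n}$.} Identify $G_n$ with $\GL_n(\FF_q)$. Then $P_{m,n}$ is the standard parabolic subgroup. Its normal subgroup $U_{m,n}$ has order $q^{mn}$, and so is the unipotent radical. By (\ref{FirstBlock}), the first coordinate of $\pi_{m,n}$ is the first diagonal block. Let $B$ be the coordinate complement of $V_m$. For a block diagonal $g$, conjugation by a permutation matrix and (\ref{FirstBlock}) show that $g_B$ is the second diagonal block. By Theorem \ref{Termwise} (a), the second coordinate of $\pi_{m,n}(g)$ is the image of $g_B$ under a fixed admissible automorphism. The two towers are therefore equivalent.
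\end{proof}

\section{The resulting Hopf algebras}\label{Algebras}

By Theorem \ref{Main}, we may replace a Hopf tower by an equivalent one whose class functions form a Hopf algebra. Then $\scf(G_\bullet)$ is a Hopf subalgebra of $\cf(G_\bullet)$. Call an irreducible character \emph{cuspidal} if it is primitive. Zelevinsky's structure theorem \cite[\S\S2--3]{Ze} states that
\[
\cf(G_\bullet)=\bigotimes_{\rho\text{ cuspidal}}\Sym_\rho,
\]
where $\Sym_\rho$ is a copy of $\Sym$ with $s_1=\rho$, and that the irreducible characters are the products of Schur functions from distinct factors. The noncuspidal characters of $G_n$ are the constituents of the products $M_{m,n-m}(\reg)$ with $0<m<n$. Hence the cuspidal characters form a union of packets.

\begin{theorem}\label{Supercharacters}
For any Hopf tower,
\[
\scf(G_\bullet)=\bigotimes_X\cH_X,
\]
where $X$ runs over the packets of cuspidal characters. Each $\cH_X$ is either $\Sym$ with its Schur basis, or $\CC[x]$ with $x$ primitive and basis $\{x^k\}$. Up to scalars, the supercharacters are the products of these basis elements. If $q>1$, then $\scf(G_n)=\cf(G_n)$ for all $n$.
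\end{theorem}

\begin{proof}
For a cuspidal packet $X$, let $R_X=\bigotimes_{\rho\in X}\Sym_\rho$ and $x=\sigma_X$. Grade $R_X$ by \emph{level}, with each $\rho$ at level $1$. The irreducible characters at level $k$ are the constituents of $x^k$, so they form a union of packets. Let $\cH_X=\scf(G_\bullet)\cap R_X$.

Consider a product of supercharacters $\sigma_{Y_X}\in\cH_X$, for finitely many distinct $X$. Its constituents form a union of packets. Let $Y$ be one of these. The component of the iterated coproduct of $\sigma_Y$ in $\bigotimes R_X$, at the levels of the $Y_X$, is
\[
\sum_{\psi\in Y}\psi(1)\bigotimes_X\psi_X,\qquad\text{where }\psi=\prod_X\psi_X .
\]
This element lies in $\bigotimes\cH_X$, so $Y$ contains all the products $\prod\psi_X$ with $\psi_X\in Y_X$. Thus the product of the $\sigma_{Y_X}$ is a multiple of $\sigma_Y$, and we have the tensor decomposition. It remains to determine $\cH_X$.

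\medskip\noindent\textbf{Case $X=\{\rho\}$, with $s_2$ and $s_{11}$ in different packets.} Suppose that $\cH_X$ contains all Schur functions below level $k\geq3$. At level $k$ it then contains all products, and these span the orthogonal complement of the power sum $p_k$. If a hyperplane is spanned by supercharacters, then its orthogonal complement involves only two irreducible characters. But $p_k$ involves all $k$ hooks. So $\cH_X$ contains all of level $k$, and by induction $\cH_X=\Sym$.

\medskip\noindent\textbf{All other cases.} We show that each level is a single packet, so that $\cH_X=\CC[x]$. Suppose that $k$ is the first level with more than one packet, and let $Y$ be any of them. The reduced coproduct of $\sigma_Y$ lies in $\CC[x]\otimes\CC[x]$. By coassociativity, it agrees with that of $ax^k$ for some scalar $a$, and $a>0$ because $\langle\sigma_Y,x^k\rangle>0$. Hence $\sigma_Y-ax^k$ is primitive, so it is a combination of the power sums $p_k$ of the factors $\Sym_\rho$. It follows that $Y$ contains every irreducible character of level $k$ that is not a hook in a single factor. Since there are two packets, no such character exists. Therefore $|X|=1$ and $k\leq3$.

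The value $k=2$ belongs to the previous case. If $k=3$, then level $3$ of $\cH_X$ is spanned by $p_1^3$ and $p_3$, or equivalently by $s_{21}$ and $s_3+s_{111}$. Now
\[
s_1s_{21}=s_{31}+s_{22}+s_{211}\qquad\text{and}\qquad
s_1(s_3+s_{111})=s_4+s_{31}+s_{211}+s_{1111}.
\]
Comparing constituents shows that $\{s_{22}\}$ is a packet. But the $(2,2)$ component of $\Delta(s_{22})$ is $s_2\otimes s_2+s_{11}\otimes s_{11}$, while level $2$ of $\cH_X$ is one-dimensional. This is a contradiction.

\medskip

Finally, let $q>1$, and let $\rho\in X$ be a cuspidal character of $\GL_d(\FF_q)$. The two constituents $s_2$ and $s_{11}$ of $\rho^2$ have degrees in the ratio $1:q^d$, by Green's degree formula \cite{Gr}. They have the same coefficient in $x^2$, so by (\ref{Proportional}) they lie in different packets. Thus $\cH_X\neq\CC[x]$, and the first case holds for every $X$.
\end{proof}

\begin{remark}
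The factor $\CC[x]$ does occur. Let $H\neq\{1\}$ have the two-dimensional supercharacter theory used in \cite{AT}, and let $x=\reg-\one$. On $H\wr S_n$, group the elements by the cycle type of the permutation and by the number of its fixed points that have a nontrivial label. The functions $s_\lambda x^k$, with $s_\lambda\in\Sym_{\one}$, are constant on these classes and equal to them in number. They have disjoint constituents, with coefficients proportional to the degrees. This gives a Hopf tower with Hopf algebra $\Sym\otimes\CC[x]$.
\end{remark}

\section{Dual towers}\label{Dual}

Suppose that all the maps $\pi_{m,n}$ of a Hopf tower are isomorphisms. Then $G_n\subseteq G_{n+1}$, and induction along this inclusion is multiplication by the primitive element $\reg\in\cf(G_1)$. Hence
\begin{equation}\label{Heisenberg}
\Res^{G_{n+1}}_{G_n}\Ind_{G_n}^{G_{n+1}}-\Ind_{G_{n-1}}^{G_n}\Res^{G_n}_{G_{n-1}}=r\cdot\mathrm{id}
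\end{equation}
with $r=|G_1|$, where the second term is absent for $n=0$. Any chain $\{1\}=G_0\subseteq G_1\subseteq\cdots$ that satisfies (\ref{Heisenberg}) on class functions is called an \emph{$r$-dual tower} \cite{Ga}. No product structure is assumed. The next theorem shows that this single relation already determines the groups, as Gaetz conjectured.

\begin{theorem}\label{DualTowers}
For every $r$-dual tower there is a group $H$ of order $r$ such that $G_n\cong H\wr S_n$ for all $n$, with $G_{n-1}$ corresponding to the standard subgroup $H\wr S_{n-1}$.
\end{theorem}

\begin{proof}
Let $\chi_n$ be the character of $G_n$ on $\Omega_n=G_n/G_{n-1}$, and put $\chi_0=0$. Applying (\ref{Heisenberg}) to trivial characters gives
\[
\Res^{G_n}_{G_{n-1}}(\chi_n)=\chi_{n-1}+r .
\]
By induction, $|\Omega_n|=rn$ and $|G_n|=r^nn!$. Also, the action is faithful, and every element moves a multiple of $r$ points. If $r=1$, then $G_n=S_n$, so assume $r\geq2$.

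Let $b_{n,k}$ be the number of elements of $G_n$ that move exactly $rk$ points. Counting pairs consisting of such an element and one of its fixed points gives $(n-k)b_{n,k}=nb_{n-1,k}$ for $k<n$. Since $|G_1|=r$ and $|G_2|=2r^2$, we obtain
\begin{equation}\label{SmallSupport}
b_{n,1}=n(r-1)\qquad\text{and}\qquad b_{n,2}=\binom n2\big((r-1)^2+r^2\big).
\end{equation}
In the first two steps, $n$ is large compared with $r$.

\medskip\noindent\textbf{Step 1: blocks.} Call an element \emph{minimal} if it moves exactly $r$ points. By (\ref{SmallSupport}) and transitivity, each point is moved by $r-1$ minimal elements. Join two points if some minimal element moves both. This gives a $G_n$-invariant graph of degree at most $d=(r-1)^2$. Its components have a common size $s\geq r$. A connected graph of this size and degree has at most $s(d!)^s\leq(2\,d!)^s$ automorphisms, so
\[
r^nn!\leq(rn/s)!\,(2\,d!)^{rn}.
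\]
For large $n$ this forces $s=r$. Thus there are $n$ blocks of size $r$, and each is the support of $r-1$ minimal elements. The subgroup supported on one block acts semiregularly on it, because every element moves a multiple of $r$ points. It is therefore a regular group $H$ of order $r$, and $H^n$ is normal in $G_n$.

\medskip\noindent\textbf{Step 2: the action on blocks.} Let $K$ be the kernel of the action on blocks, and let $g\in K$. On each block, the elements of the coset $Hg$ have on average one fixed point. Their numbers of fixed points are congruent modulo $r$, since we can vary $g$ on that block alone. So either $g$ acts on the block by an element of $H$, or every element of $Hg$ has exactly one fixed point there. Call the block \emph{twisted} in the second case, which requires $r\geq3$. The number of twisted blocks of $g$ is divisible by $r$.

An element of $K-H^n$ therefore moves at least $r(r-1)$ points, and it can move exactly $2r$ only if $r=3$ and it is supported on three twisted blocks. For $r=3$, the twisted sets form a binary code with all weights divisible by $3$, so distinct twisted triples are disjoint. Hence at most $27(n/3)=nr^2$ elements of $K-H^n$ move exactly $2r$ points. In $H^n$ there are $\binom n2(r-1)^2$ such elements. By (\ref{SmallSupport}), there are at least $\big(\binom n2-n\big)r^2$ such elements outside $K$. Each of them exchanges two blocks and fixes all other points.

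An element of $K$ supported on two blocks lies in $H^2$, so each pair of blocks accounts for at most $r^2$ of these exchanges. Thus all but at most $n$ pairs are exchanged in this way. By conjugation and transitivity, the exchanged pairs form disjoint cliques of equal size. For large $n$ there is only one clique.

It follows that $G_n/K=S_n$, and then $K=H^n$ by comparing orders. The stabilizer of a block is generated by $H^n$ and the exchanges of other blocks, so it induces $H$ on that block. Hence $G_n$ is a permutation subgroup of $H\wr S_n$ acting on $H\times[n]$. The orders agree, so the two groups are equal.

\medskip\noindent\textbf{Step 3: small $n$.} Suppose that $G_{n+1}$ acts on $\Omega_{n+1}$ as $H\wr S_{n+1}$ acts on $H\times[n+1]$. Then $G_n=H\wr S_n$, and $\chi_n$ is its character on $H\times[n]$. For $n\geq2$, we show that $L=G_{n-1}$ is a point stabilizer for this action. The theorem then follows by downward induction.

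Since $\Ind_L^{G_n}(\one)=\chi_n$, each element of $L$ fixes a point of $H\times[n]$. Taking $H^n$-invariants shows that the image of $L$ in $S_n$ has the same permutation character as $S_{n-1}$. This image has index $n$ and two orbits on $[n]$, so we may assume that it is $S_{n-1}$. Then $|L\cap H^n|=r^{n-1}$.

If $n=2$, each element of $L\subseteq H\times H$ has a trivial coordinate. A group is not the union of two proper subgroups, so $L$ is one of the two factors. If $n\geq3$, every element of $L$ lying over an $(n-1)$-cycle must have trivial last coordinate. Hence $L\cap H^n=H^{n-1}\times\{1\}$. We can multiply any element of $L$ by an element of this subgroup so that it has no fixed point in the first $n-1$ blocks. Its last coordinate must therefore be trivial, and $L=H\wr S_{n-1}$.
\end{proof}

\end{document}
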